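# Ranking patterns of unfolding models in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiya, Takemura and Terao determined which slices of codimension one of the braid arrangement come from unfolding models, and counted the resulting ranking patterns. We extend their realizability theorem to every codimension. We then solve the counting problem on the logarithmic scale in all dimensions. If $q(m,n)$ is the number of ranking patterns of $m$ generic points in $\mathbb R^n$, then
$$\log q(m,n)\sim \tfrac12\,n(2n+1)(m-n-1)\log\frac{m(m-n)}{n}\qquad(m\to\infty),$$
uniformly for $1\le n\le m-2$. For fixed dimension and for fixed codimension we determine $q(m,n)$ up to a factor $e^{O(m)}$.

## 1. Introduction

The *ranking pattern* of $\mu=(\mu_1,\dots,\mu_m)\in(\mathbb R^n)^m$ is the set of permutations $(i_1\cdots i_m)$ such that
$$\|y-\mu_{i_1}\|<\dots<\|y-\mu_{i_m}\|\quad\text{for some }y\in\mathbb R^n.$$
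Throughout, $1\le n\le m-2$, and
$$k=m-n-1,\qquad \Lambda=\frac{m(m-n)}{n}.$$
We call $k$ the *codimension*. Note that $k+1\le\Lambda\le\min(m^2,6k^2)$. Logarithms are natural, and $S(a,b)$ is the Stirling number of the second kind. Implied constants are absolute unless a subscript says otherwise.

Put $\hat\mu_i=(\mu_i,\|\mu_i\|^2)$. For a forest $F$ on $[m]$ with ordered, oriented edges, define
$$D_F=\det(\mu_i-\mu_j)_{ij\in F}\quad(|F|=n),\qquad E_F=\det(\hat\mu_i-\hat\mu_j)_{ij\in F}\quad(|F|=n+1).$$
The configuration is *generic* if none of these determinants vanishes. These are conditions (A1) and (A2) of [KTT]. Let $q(m,n)$ be the number of ranking patterns of generic configurations.

### Previous results

**Codimension one.** Kamiya, Takemura and Terao [KTT] showed that the patterns of generic braid slices of codimension one correspond to the chambers of the all-subset (resonance) arrangement $\mathcal A_m^0$. Their Theorem 4.1 says that all but $m$ of these patterns come from unfolding models. Hence
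$$q(m,m-2)=|\mathrm{Ch}(\mathcal A_m^0)|-m.$$
This chamber count is closely tied to the number of threshold functions [GMP]. With [KKS], that connection gives
$$\log q(m,m-2)=m^2\log2-m\log m+O(m).$$
The recent work of Xie [X], combined with Anthony's [An], gives an asymptotic equivalent of the count itself.

**Dimension one.** Here $q(m,1)$ is half the number of chambers of the mid-hyperplane arrangement [KOTT, KTTo]. Kamiya, Takemura and Tokushige [KTTo] proved bounds which give
$$\log q(m,1)=3m\log m+O(m).\tag{1}$$

**Other dimensions.** The general problem is left open in [KTT], and Zaslavsky [Z2] poses a closely related one. A pattern determines the order type of the points up to reflection. So for fixed $n$, the enumeration of order types [GP, Al] gives $\log q(m,n)\ge(n^2-o(1))m\log m$. To my knowledge, the asymptotics of $\log q(m,n)$ were not known in any regime with $2\le n\le m-3$.

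### New results

**Theorem 1 (counting).** As $m\to\infty$, uniformly for $1\le n\le m-2$,
$$\log q(m,n)=(1+o(1))\;n\left(n+\tfrac12\right)k\log\Lambda.\tag{2}$$
More precisely, the following estimates hold for all $1\le n\le m-2$.

**(a)** $\displaystyle \log q(m,n)=n\left(n+\tfrac12\right)k\log\Lambda+O(n^2k)$.

**(b)** $\displaystyle \log q(m,n)=km^2\log(k+1)-km\log m+O_k(m)$.

**(c)** $\displaystyle \log q(m,n)=nk\log S(m,k+1)+O\!\left(\frac{n^2k\log^2m}{\sqrt{\min(n,k)}}\right)$.

Formula (2) follows from (a) and (b). Indeed, every sequence of pairs $(m,n)$ with $m\to\infty$ has a subsequence on which $k\to\infty$ or $k$ is constant. In the first case $\Lambda\to\infty$ and (a) applies. In the second, $\Lambda\to k+1$ and (b) applies.

The theorem has the following consequences.

- For fixed $n$, we have $q(m,n)=m^{n(2n+1)m}e^{O_n(m)}$. Thus the plane has $m^{10m}e^{O(m)}$ patterns.
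- In codimension two, $q(m,m-3)=9^{m^2}m^{-2m}e^{O(m)}$.
- If $n$ and $k$ are both of order $m$, then $\log q$ has order $m^3\log m$, and (c) determines it to within $O(m^{5/2}\log^2m)$.
- We have $\max_n\log q(m,n)\sim\frac4{27}m^3\log m$, and every maximizing dimension is $(\frac23+o(1))m$.

Theorem 1 also estimates the number $\bar q$ of patterns up to relabelling. A pattern has at most $m^{2n}$ rankings, since these are regions cut out by $\binom m2$ hyperplanes in $\mathbb R^n$. Its stabilizer acts freely on them. Hence $q/m!\le\bar q\le m^{2n}q/m!$.

For the second theorem, a *slice* is an $n$-dimensional affine subspace
$$K=\{(w_i\cdot y+u_i)_{i\in[m]}:y\in\mathbb R^n\}\subset\mathbb R^m/\mathbb R\mathbf 1.$$
It is *Euclidean* if it has such a parametrization with $w_i=\mu_i$ and $u_i=-\|\mu_i\|^2/2$. In that case, sorting the coordinates of points of $K$ in decreasing order gives the ranking pattern of $\mu$. For any parametrization, put
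$$V=\Big\{v\in\mathbb R^m:\sum v_i=0,\ \sum v_iw_i=0\Big\},\qquad Q_v=\sum v_iw_iw_i^T.$$
Call $I\subset[m]$ a *top set* if some $x\in K$ has $x_i>x_j$ for all $i\in I$ and $j\notin I$.

**Theorem 2 (realizability).** Let $K$ be a slice of codimension $k$.

**(a)** $K$ is Euclidean if and only if every $v\in V$ with $Q_v$ positive semidefinite satisfies $v\cdot u\le0$, with strict inequality when $Q_v\ne0$.

**(b)** If every nonempty set of at most $k$ objects is a top set, then $K$ is Euclidean.

In an unfolding model with distinct points, every singleton is a top set. So for generic slices with $k=1$, the condition in (b) is also necessary. Write such a slice as $\{x:v\cdot x=1\}$. By [KTT, Lemma 3.1], $\{i\}$ fails to be a top set exactly when $v_i$ is the only negative entry of $v$. This excludes $m$ chambers and recovers [KTT, Theorem 4.1].

Theorem 1 is new for $2\le n\le m-3$, and Theorem 2 is new for $k\ge2$. We do not obtain a closed formula for $q(m,n)$.

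### Methods and credit

The upper bounds use Warren's theorem, as in [GP, Al]. The main work lies in the three lower-bound constructions. They draw on three known ideas:

- inserting points one at a time [GP, Al];
- linearizing near a special configuration (compare [S]);
- bounding the number of regions below by the number of flats [Zu].

## 2. Proof of Theorem 2

(a) We have $K=\{x:v\cdot x=v\cdot u\text{ for all }v\in V\}$. The slice of $\mu$ is parallel to $K$ exactly when $\mu_i=Tw_i+b$ with $T$ invertible. It then equals $K$ exactly when
$$-2\,v\cdot u=\operatorname{tr}(T^TTQ_v)\qquad(v\in V).$$
So $K$ is Euclidean if and only if the functional $\phi(v)=-2v\cdot u$ belongs to
$$C=\{v\mapsto\operatorname{tr}(GQ_v):G\text{ positive definite}\}\subset V^*.$$
This proves necessity.

The set $C$ is a relatively open convex cone. If $\phi\notin C$, proper separation gives $v\in V$ with $\psi(v)\ge0\ge\phi(v)$ for all $\psi\in C$, where these values are not all zero. Then $Q_v$ is positive semidefinite. Moreover, either $v\cdot u>0$, or $v\cdot u=0$ and $Q_v\neq0$. So the stated condition fails.

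(b) Let $0\ne v\in V$ with $Q_v$ positive semidefinite, and let $I=\{i:v_i<0\}$. This set is nonempty. We use an inertia argument, as in [KTT, Lemma 4.2].

On the $(n+1)$-dimensional space of vectors $x=(w_i\cdot y+c)_i$, the form $\sum v_ix_i^2$ equals $y^TQ_vy\ge0$. On $\mathbb R^I$ the form is negative definite. The two subspaces therefore meet trivially, so $|I|\le m-n-1=k$.

By hypothesis $I$ is a top set. So some point of $K$ has a representative $x$ that is positive on $I$ and negative off $I$. Then $v\cdot u=v\cdot x<0$, and (a) applies. ∎

## 3. Sign vectors and the upper bounds

For a finite family $\mathcal F$ of real polynomials, let $\sigma(\mathcal F)$ be the number of sign vectors without zero entries that it attains.

Two forests with the same components have edge vectors related by a unimodular matrix. So, up to a fixed sign, $D_F$ depends only on a partition of $[m]$ into $k+1$ blocks, and $E_F$ only on a partition into $k$ blocks. We may choose the forest so that a given vertex has degree at most one. Hence these determinants are affine in each $\hat\mu_i$ separately.

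None of them vanishes identically, because the edge vectors of a forest on unrestricted points can be prescribed arbitrarily. For $E_F$, we then move the points onto the paraboloid one at a time. The determinant can be kept nonzero because the paraboloid lies in no hyperplane. Thus generic configurations are dense.

**Lemma 3.** $2q(m,n)=\sigma(\{D_F\}\cup\{E_F\})$.

*Proof.* For generic $\mu$, consider the oriented matroid of the vectors $\hat\mu_i-\hat\mu_j$ $(i<j)$ together with $e_{n+1}$. We have
$$\|y-\mu_i\|^2-\|y-\mu_j\|^2=(\hat\mu_i-\hat\mu_j)\cdot(-2y,1).$$
So the topes that are positive on $e_{n+1}$ encode exactly the rankings in the pattern. The other topes are their negatives.

The set of topes and the chirotope up to a global sign determine each other [BLSWZ, Chapters 3 and 4]. The nonzero chirotope values are, up to fixed signs, the signs of the $D_F$ and $E_F$. Finally, reflecting $\mu$ reverses all these signs. So each pattern corresponds to exactly two sign vectors. ∎

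All our lower bounds use the following consequence.

**Corollary 4.** Let $\mu(x,\varepsilon)$ be a family of configurations, and let $\mathcal F$ be a finite family of polynomials in $x$. Suppose that for each $f\in\mathcal F$, some $D_F$ or $E_F$ evaluated at $\mu(x,\varepsilon)$ equals $\varepsilon^j(\kappa f(x)+O(\varepsilon))$ as $\varepsilon\downarrow0$. Here $j$ and $\kappa\ne0$ are independent of $x$, and the error may depend on $x$. Then $2q(m,n)\ge\sigma(\mathcal F)$.

*Proof.* For each sign vector of $\mathcal F$, fix an $x$ attaining it. Take $\varepsilon$ small and perturb $\mu(x,\varepsilon)$ to a generic configuration. The signs of its determinants determine the given sign vector. ∎

Warren's theorem [W] states that $N\ge d$ polynomials of degree at most $\Delta$ in $d$ variables have $\sigma\le(4e\Delta N/d)^d$. Repeating polynomials if necessary, we apply it with
$$N=\max\{m^2,\ S(m,k)+S(m,k+1)\}.$$
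Using the coordinates of $\mu$ as variables gives
$$q(m,n)\le\left(\frac{4e(n+2)N}{nm}\right)^{nm}.\tag{3}$$

Alternatively, apply an affine map $(x,h)\mapsto(Tx+b,\ h-\lambda(x))$, with $\lambda$ affine, that sends $\hat\mu_1,\dots,\hat\mu_{n+1}$ to $0,e_1,\dots,e_n$. This multiplies every determinant by $\det T$. There remain $(n+1)k$ variables. The degrees are at most $k$, since the determinants are affine in each of the $k$ remaining points. Hence
$$q(m,n)\le\left(\frac{4eN}{n+1}\right)^{(n+1)k}.\tag{4}$$

**Upper bound in (a).** A partition is specified by choosing the non-minimal elements of its blocks and assigning them to blocks. So $S(m,j)\le\binom m{m-j}j^{m-j}$. This gives $S(m,k+1)\le(e\Lambda)^n$ and $N\le2(e\Lambda)^{n+1}$.

If $m\le4n^2$, then $\log\Lambda=O(n)$, and (4) gives
$$\log q\le(n+1)^2k\log\Lambda+O(n^2k)=n(n+\tfrac12)k\log\Lambda+O(n^2k).$$

If $m>4n^2$, then $k\ge m/2$. Since $\log m\ge\frac12\log\Lambda$, (3) gives
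$$\log q\le n(n+\tfrac12)m\log\Lambda+O(n^2m).$$
Replacing the factor $m$ by $k$ costs $O(n^3\log m)=O(n^2k)$.

**Upper bound in (b).** Use (4) and $N\le(k+1)^m$, which holds for $m\ge4$.

**Upper bound in (c).** Every partition into $k$ blocks arises by merging two blocks of a partition into $k+1$ blocks. So $N\le m^2S(m,k+1)$. As $\log S(m,k+1)=O(n\log m)$, (4) gives
$$\log q\le nk\log S(m,k+1)+O(nk\log m),$$
which suffices.

## 4. Two lemmas on arrangements

By Zaslavsky's theorem [Z1], the number of regions of an affine hyperplane arrangement is the sum, over its nonempty flats, of the absolute values of the Möbius function. These values are nonzero integers. So the number of regions depends only on the intersection poset, and it is at least the number of flats.

**Lemma 5 (insertion).** Let $\mathcal F$ be a finite family of nonzero polynomials in $x$. Let $\mathcal G$ be a finite family of nonzero polynomials in $(x,y)$, each affine in $y$. Suppose that at some $x=x^0$, a subfamily of $\mathcal G$ defines a hyperplane arrangement in $y$-space with $R$ regions. Then
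$$\sigma(\mathcal F\cup\mathcal G)\ge R\,\sigma(\mathcal F).$$

*Proof.* Consider the matrix of coefficients of $\mathcal G$ as affine functions of $y$. Let $\Omega$ be the set of $x$ at which every minor that is not identically zero is nonzero. This set is open and dense.

For $x\in\Omega$, no member of $\mathcal G$ vanishes identically in $y$, and the intersection poset does not depend on $x$. So $\mathcal G$ attains the same number $R'$ of sign vectors over every $x\in\Omega$.

Choose a point in each of the $R$ given regions, and perturb $x^0$ into $\Omega$. This shows $R'\ge R$. Finally, every sign vector of $\mathcal F$ is attained on an open set, and hence in $\Omega$. ∎

**Lemma 6 (generic translates).** Let $\mathbb K\subset\mathbb R$ be a field and $\mathcal N\subset\mathbb K^D$ a finite set of nonzero vectors. Let $d\ge1$ be an integer, $P>0$ and $T\ge1$. Assume:

1. Every subspace spanned by fewer than $d$ members of $\mathcal N$ misses at least $P$ members.
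2. Every subspace of dimension $p\ge1$ contains at most $T^{p-1}$ members.

Let $z_1,\dots,z_r\in\mathbb R^D$ be points whose $rD$ coordinates are linearly independent over $\mathbb K$. Then the hyperplanes $h\cdot(x-z_a)=0$, for $h\in\mathcal N$ and $a\in[r]$, form at least
$$\Big(\max(1,r/d)\;P\;T^{\,1-\lceil d/r\rceil}\Big)^d$$
regions.

*Proof.* Put $g=\min(r,d)$, and fix a decomposition $d=p_1+\dots+p_g$ with $1\le p_i\le\lceil d/r\rceil$.

Choose indices $a_1<\dots<a_g$ in $[r]$. There are $\binom rg\ge\max(1,r/d)^d$ choices. Choose also a linearly independent sequence of $d$ members of $\mathcal N$. By assumption 1 there are at least $P^d$ choices.

Cut the sequence into segments of lengths $p_1,\dots,p_g$. Let $V_{a_i}$ be the span of the $i$th segment, and put $V_a=0$ for the other indices $a$. By assumption 2, each family $(V_a)$ arises at most $T^{d(\lceil d/r\rceil-1)}$ times.

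The set $X=\bigcap_a(z_a+V_a^\perp)$ is a nonempty flat. It suffices to show that $X$ determines $(V_a)$.

Suppose $h\in\mathcal N$ and $h\cdot(x-z_b)=0$ on $X$. Then $h\in\bigoplus V_a$, so $h=\sum h_a$ with $h_a\in V_a\cap\mathbb K^D$. Evaluating at a point of $X$ gives
$$h\cdot z_b=\sum_a h_a\cdot z_a.$$
Linear independence over $\mathbb K$ forces $h=h_b\in V_b$. Thus $V_b$ is the span of those $h\in\mathcal N$ whose hyperplane through $z_b$ contains $X$. ∎

## 5. The lower bound in (a)

The case $n=1$ is (1), so let $n\ge2$. The equations $E_F=0$ are quadratic in each point. We make them affine by placing the points in three small clusters.

Give the first $n+1$ objects the colour $c_i=0$, and colour the other $k$ objects cyclically by $-1,0,1$. For $x_i\in\mathbb R^n$, put
$$\mu_i=c_ie_1+\varepsilon x_i,\qquad \tilde x_i=(x_i,\ c_ix_{i,1})\in\mathbb R^{n+1}.$$
If $F$ is a forest with $n+1$ edges, each joining two objects of the same colour, then
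$$E_F=2\varepsilon^{n+1}\big(G_F(x)+O(\varepsilon)\big),\qquad G_F=\det(\tilde x_i-\tilde x_j)_{ij\in F}.$$
Each $G_F$ is affine in each $x_i$. Apply Corollary 4 to the family of nonzero $G_F$, and apply Lemma 5 once for each of the last $k$ objects. This gives
$$2q(m,n)\ge\prod_{s=0}^{k-1}R_s.\tag{5}$$
Here $R_s\ge1$ is the largest number of regions for $x_{n+2+s}$, over all positions of the earlier objects and all subfamilies of the $G_F$ supported on the first $n+2+s$ objects.

**A special position.** Let $s\ge18$, and put
$$r=\lfloor s/9\rfloor\ge2,\qquad b=\lceil r/n\rceil,\qquad M=rb.$$
Let $c$ be the colour of the new object, and let $c',c''$ be the other two colours. Place the earlier $x_i$ as follows.

- In each colour, put $r$ objects at points $\tau e_n$.
- In colour $0$, for each $2\le j\le n-1$, put $b$ objects at points $\omega e_j$.
- In each of the colours $c'$ and $c''$, put $b$ objects at points $\omega e_1$.
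- In colour $c$, put $r$ objects at points $z_1,\dots,z_r$.

This uses at most $3r+n$ objects of colour $0$ and at most $2r$ of each other colour, so enough objects are available. Place the unused ones arbitrarily.

Each object on an axis has its own scalar $\tau$ or $\omega$. Take all these scalars algebraically independent, and let $\mathbb K$ be the field they generate. Take the coordinates of the $z_a$ linearly independent over $\mathbb K$.

A functional $(\alpha,\eta_2,\dots,\eta_n,\beta)$ takes on $\tilde x_i$ the value
$$\lambda_{c_i}x_{i,1}+\sum_{j\ge2}\eta_jx_{i,j},\qquad\text{where }\lambda_\gamma=\alpha+\beta\gamma.$$
The numbers $\lambda_{c'}$ and $\lambda_{c''}$ can be prescribed freely, and they determine $\alpha$ and $\beta$. The number $\lambda_c$ is a linear combination of them with nonzero rational coefficients.

Now choose $n$ edges.

- For each $2\le j\le n-1$, join a point $\omega e_j$ to a point $\tau e_n$ within colour $0$.
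- Within each of the colours $c'$ and $c''$, join a point $\omega e_1$ to a point $\tau e_n$.

These edges form a forest. A functional annihilates their lifted edge vectors exactly when each of $\eta_2,\dots,\eta_{n-1},\lambda_{c'},\lambda_{c''}$ equals the corresponding $(\tau/\omega)\eta_n$. So the annihilator is a line. Normalize it by $\eta_n=1$.

Add an edge from the new object, at position $x$, to $z_a$. The resulting $G_F$ is a nonzero multiple of
$$h\cdot(x-z_a),\qquad h=(\lambda_c,\eta_2,\dots,\eta_{n-1},1).$$
By algebraic independence, as the $n$ edges vary, $h$ runs through a product set
$$\mathcal N=A_1\times\dots\times A_{n-1}\times\{1\},\qquad |A_1|=M^2,\quad |A_j|=M\ \ (2\le j\le n-1).$$

**Counting regions.** A nonzero linear equation holds on at most half of $\mathcal N$. A $p$-dimensional subspace meets $\{h_n=1\}$ in an affine space of dimension at most $p-1$, whose points are determined by at most $p-1$ coordinates. So Lemma 6 applies with $d=n$, $P=M^n/2$ and $T=M^2$.

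If $r\ge n$, then $T^{\lceil n/r\rceil-1}=1$. If $r<n$, then $M=r$ and $T^{\lceil n/r\rceil-1}\le r^{2n/r}\le e^n$. In both cases,
$$R_s\ge\left(\frac r{2n}\Big(\frac Me\Big)^n\right)^n.$$

Put $\theta_s=(s+1)/k\le1$. Then $r\ge\theta_sk/14$ and $r+n\ge\theta_s(k+n)/14$. Using $k(k+n)/n\ge\Lambda/4$ and $\Lambda\le6k^2$, we get
$$M\ge\frac{r(r+n)}{2n}\ge\frac{\theta_s^2\Lambda}{1568},\qquad r^2\ge\frac{\theta_s^2\Lambda}{1176}.$$
Since $2n\le2^n$, there is an absolute $\delta>0$ with
$$R_s\ge(\delta\,\theta_s^2\Lambda)^{n(n+1/2)}.$$
After decreasing $\delta$, this also holds for $s<18$, because then $\theta_s^2\Lambda\le6\cdot18^2$ and $R_s\ge1$.

Finally, $\prod_s\theta_s=k!/k^k\ge e^{-k}$. So (5) gives
$$2q(m,n)\ge(\delta e^{-2}\Lambda)^{n(n+1/2)k}.$$
This proves (a). ∎

## 6. The lower bound in (b)

Fix $k$, let $m$ be large, and put $A=\{0,1,\dots,k\}$ and $d=m-3k-2$. Let $\rho$ be the number of regions of the central arrangement in $\mathbb R^{d+1}$ with normals $A^d\times\{1\}$.

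**Lemma 7.** $2q(m,n)\ge\rho^k$.

*Proof.* Here $n=2k+d+1$. Take a basis $e_1,\dots,e_{d+1},f_1,g_1,\dots,f_k,g_k$ of $\mathbb R^n$. Place one object $o$ at the origin and one at each $e_i$. For each $t\in[k]$, place a triple of objects at
$$f_t,\qquad f_t+g_t,\qquad f_t+2g_t+\varepsilon x_t,\qquad\text{where }x_t\in\operatorname{span}(e_1,\dots,e_{d+1}).$$

Given $t\in[k]$ and $a\in A^d\times\{1\}$, form blocks $I_0,\dots,I_k$ as follows.

- Put $o$ and the whole triple $t$ in $I_0$.
- Number the other triples $l=1,\dots,k-1$. Put the members of the $l$th one, in order, in $I_{l-1},I_l,I_{l+1}$.
- Put $e_i$ in $I_{a_i}$.

All blocks are nonempty. Take a forest $F$ with these components in which the third member of triple $t$ is a leaf attached to $o$. Let $F'$ consist of the other $n-1$ edges. The edge vectors of $F'$ span a space containing $f_t$ and $g_t$. So in $D_F$ we may replace the vector of the leaf edge by $\varepsilon x_t$.

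At $\varepsilon=0$, let $h$ be a functional annihilating the edge vectors of $F'$. It has a constant value $\beta_l$ on each $I_l$, and $\beta_0=0$. The other triples give $\beta_{l-1}-2\beta_l+\beta_{l+1}=0$, so $\beta_l=l\beta_1$.

Thus $h$ is determined by $\beta_1$. It follows that the edge vectors of $F'$ are independent at $\varepsilon=0$, and that their annihilator can be normalized so that $h(e_i)=a_i$. Therefore
$$D_F=\varepsilon\big(\kappa\,a\cdot x_t+O(\varepsilon)\big),$$
with $\kappa\ne0$ independent of $x$. The vectors $x_1,\dots,x_k$ vary independently, so Corollary 4 gives the lemma. ∎

The next lemma is a grid version of the span theorem of Odlyzko [O] and Kahn–Komlós–Szemerédi [KKS]. Integral cokernels are also used for the span problem on the cube by Xie [X]. We need three published results.

- **Nguyen–Wood [NW, Theorem 1.1].** Fix $u\ge1$. A $p\times(p+u)$ matrix with independent uniform entries in $A$ maps $\mathbb Z^{p+u}$ onto $\mathbb Z^p$ with probability tending to $\prod_{j>u}\zeta(j)^{-1}>0.43$ as $p\to\infty$.
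- **Rudelson–Vershynin [RV, Theorem 1.1].** Consider a $d\times p$ matrix, $d\ge p$, with i.i.d. centred subgaussian entries of variance one. Its least singular value is at most $\xi(\sqrt d-\sqrt{p-1})$ with probability at most $(C_0\xi)^{d-p+1}+e^{-c_0d}$. The constants $C_0,c_0>0$ depend only on the entry distribution.
- **Kolmogorov–Rogozin [R].** If $s$ independent random variables each have all atoms at most $1/2$, then all atoms of their sum are $O(s^{-1/2})$.

**Lemma 8.** There is $u=u(k)$ such that the following holds for large $d$. With probability at least $1/4$, a sample of $p=d-u$ independent uniform points of $A^d$ consists of distinct points whose affine hull contains no other point of $A^d$.

*Proof.* Let $B$ be the $p\times d$ matrix with these points as rows. Let $B_0$ be obtained by subtracting $k/2$ from every entry.

Apply the first two results, with $\xi=1/(4C_0)$ in the second. They give $\gamma=\gamma(k)>0$ such that, for each fixed $u\ge1$, with probability at least $0.43-\frac1{16}-o(1)$,
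$$B\mathbb Z^d=\mathbb Z^p\qquad\text{and}\qquad\|c^TB_0\|\ge\frac{\gamma u}{\sqrt d}\|c\|\quad\text{for all }c\in\mathbb R^p.\tag{6}$$

Assume (6). Then the rows are distinct. Suppose $c^TB\in A^d$ with $\sum c_i=1$. Surjectivity implies $c\in\mathbb Z^p$. Also $\|c^TB_0\|\le k\sqrt d/2$, so
$$\|c\|\le\eta d,\qquad\text{where }\eta=\frac k{2\gamma u}.$$
If $c^TB$ is not a row of $B$, then $c$ has support size $s\ge2$. It therefore suffices to prove
$$\sum_c\Pr(c\cdot y\in A)^d=o(1),\tag{7}$$
where $y$ is uniform in $A^p$, and the sum runs over integer vectors $c$ with $\sum c_i=1$, $\|c\|\le\eta d$ and $s\ge2$.

The third result gives $\Pr(c\cdot y\in A)\le C/\sqrt s$ with $C=C(k)\ge1$.

For a fixed support of size $s$, each $c$ is the outermost corner of its own unit cube inside the $s$-dimensional ball of radius $\eta d$. By volume, there are at most $(5\eta d/\sqrt s)^s$ such vectors. Put $L=2eC$. Since $(d/s)^s\le e^d$, the terms of (7) with support size $s$ total at most
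$$2^d\Big(\frac{5\eta d}{\sqrt s}\Big)^s\Big(\frac C{\sqrt s}\Big)^d\le L^d(5\eta)^s\,s^{-(d-s)/2}.$$
Choose $u$ so large that $5\eta\le(2L)^{-2}$. The right side is then at most $2^{-d}$ for $s\ge d/2$. It is also at most $2^{-d}$ for $s_0\le s\le d/2$, where $s_0=(2L)^4$.

There are $d^{O_k(1)}$ vectors with $2\le s<s_0$. Each has a negative entry, since it is integral with sum one. If $y$ equals $1$ at that entry and $0$ on the rest of the support, then $c\cdot y\notin A$. So each such term of (7) is at most $(1-(k+1)^{-s_0})^d$. This proves (7). ∎

Lemma 8 supplies at least $(k+1)^{dp}/(4\,p!)$ distinct affine hulls, and hence that many flats of the arrangement. Therefore
$$\log\rho\ge m^2\log(k+1)-m\log m-O_k(m).$$
With Lemma 7, this proves (b). ∎

## 7. The lower bound in (c)

In Section 5 each point was compared only with earlier points, which loses a factor $e^{O(n^2k)}$. Here each movable point is compared with almost all the others.

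Put $g=\lfloor\sqrt{\min(n,k)}\rfloor$. We may assume that $g$ exceeds a large absolute constant, since otherwise the error term in (c) absorbs the main term. Let
$$r=\Big\lfloor\frac n{g+1}\Big\rfloor,\qquad t=\Big\lfloor\frac k{g+1}\Big\rfloor.$$
Split $\mathbb R^n=U_0\oplus\dots\oplus U_g\oplus U_*$ into coordinate subspaces with $\dim U_i=r$ for $0\le i\le g$. Put $W_i=\bigoplus_{0\le j\le g,\ j\ne i}U_j$.

Place one object $o$ at the origin, and $\dim U_*$ objects at a basis of $U_*$. Form $g+1$ further groups of $r+t$ objects each. This uses $1+n+(g+1)t\le m$ objects, and the rest play no role.

Give each object $a$ of group $i$ a vector $\nu_a\in U_i$. Take all coordinates of these vectors algebraically independent, and let $\mathbb K$ be the field they generate. In group $i$, the first $r$ objects are *fixed* at $\nu_a$. The other $t$ are *movable*, and are placed at $\nu_a+\varepsilon x_a$ with $x_a\in W_i$.

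Fix $i$. In Steps 1 and 2 we work in $W_i$, with the points $\nu_a$ of the other $g$ groups.

**Step 1: a large set of normals.** Fix a set $I_0$ containing one object from each of these $g$ groups. There remain $m'=g(r-1+t)$ objects in them. Put $k'=gt$.

Call a partition $\pi$ of these $m'$ objects into $k'$ blocks *balanced* if one can choose a root in each block so that each group contains exactly $t$ roots. Let $\mathcal P$ be the set of balanced partitions. Then
$$|\mathcal P|\ge m^{-g}S(m',k').\tag{8}$$
To see this, choose roots for a uniformly random partition, and then apply a uniformly random permutation of the objects. The partition stays uniform, and the root set becomes a uniform $k'$-subset. It has at most $m^g$ possible vectors of intersection sizes with the groups. By log-concavity of binomial coefficients, the equal split is the most likely one.

For $\pi\in\mathcal P$ with such a choice of roots, let $F_\pi$ consist of a fixed tree on $I_0$ and the edges joining non-roots to their roots. It has $gr-1$ edges.

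Suppose we merge two blocks of $\pi\cup\{I_0\}$. At least one of them is a block of $\pi$. Demote its root, and root $I_0$ at its member in the same group as that root. The merged partition then has one root in each block and exactly $r$ non-roots in each group.

The within-block differences of this merged partition span $W_i$. Indeed, the relevant determinant is nonzero when the roots are specialized to $0$ and the non-roots to bases of the $U_j$. So it is nonzero at algebraically independent coordinates.

It follows that the edge vectors of $F_\pi$ form a basis of a hyperplane $h_\pi^\perp\subset W_i$, with $h_\pi$ defined over $\mathbb K$. It also follows that the level sets of $a\mapsto h_\pi\cdot\nu_a$ are exactly the blocks of $\pi\cup\{I_0\}$. In particular, the vectors of $\mathcal N=\{h_\pi:\pi\in\mathcal P\}$ are pairwise non-proportional.

**Step 2: the hypotheses of Lemma 6.** We verify them with
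$$d=g(r-1)+1,\qquad P=|\mathcal P|/m^2,\qquad T=m^2.$$

Suppose $h_\pi$ lies in a given $p$-dimensional subspace. Then its line is cut out of that subspace by $p-1$ equations of the form $h\cdot(\nu_a-\nu_b)=0$. There are at most $m^{2(p-1)}$ such systems, which gives assumption 2.

For assumption 1, let $Z$ be the span of the differences within $I_0$, so $\dim Z=g-1$. A subspace spanned by fewer than $d$ normals has an orthogonal complement of dimension at least $g$. So it is orthogonal to some $z\notin Z$. We show that $h_\pi\cdot z\ne0$ for at least $P$ partitions $\pi\in\mathcal P$.

Suppose $h_\pi\cdot z=0$. Since $z\notin Z$, the expansion of $z$ in the edge vectors of $F_\pi$ uses an edge $f$ joining a non-root $a$ to its root. Move $a$ to another block of $\pi$. This gives a different balanced partition $\pi'$.

The intersection $h_\pi^\perp\cap h_{\pi'}^\perp$ is spanned by the edge vectors of $F_\pi\setminus\{f\}$, so it does not contain $z$. Hence $h_{\pi'}\cdot z\ne0$. Each $\pi'$ arises in this way from at most $m'k'\le m^2-1$ partitions $\pi$. This proves assumption 1.

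**Step 3: counting sign vectors.** Let $a,b$ be distinct movable objects of group $i$. Form a forest $F$ with $n$ edges from:

- the forest $F_\pi$;
- the edge $ab$;
- the edges joining $o$ to the basis of $U_*$ and to the fixed objects of group $i$.

Computing modulo $U_*\oplus U_i$ gives
$$D_F=\varepsilon\big(\kappa\,h_\pi\cdot(x_a-x_b)+O(\varepsilon)\big),$$
with $\kappa\ne0$ independent of all the $x$'s.

These leading terms involve disjoint sets of variables for different $i$. Within one group, insert the vectors $x_a$ one at a time. By Lemmas 5 and 6, inserting a vector after $s\ge1$ earlier ones multiplies the number of sign vectors by at least $(PT^{-d/s})^d$. Corollary 4 now gives
$$\log(2q)\ge(g+1)\,d\,\big[(t-1)\log P-2d(1+\log t)\log m\big].\tag{9}$$

**Step 4: comparing Stirling numbers.** The generating function $(e^x-1)^b/b!$ gives
$$S(a+b,b)=\binom{a+b}a\,\mathbb E(\xi_1+\dots+\xi_b)^a,$$
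where the $\xi_j$ are independent and uniform on $[0,1]$. For $a+b\le m$, this has two consequences.

- Lowering $a$ by one divides the expression by at most $m^2$.
- Lowering $b$ to $b'\ge1$ divides it by at most $(b/b')^{2a}$. The binomial coefficient contributes at most $(b/b')^a$. So does the moment, by Jensen's inequality, because the mean of $b$ variables is the average of the means of their $b'$-subsets.

Since $g^2\le\min(n,k)$, we have $m'-k'=n-O(n/g)$ and $(k+1)/k'=1+O(1/g)$. Together with (8), this gives
$$\log P\ge\log S(m,k+1)-O\Big(\frac{n\log m}g\Big).$$
Also $(g+1)d(t-1)=nk(1-O(1/g))$ and $\log S(m,k+1)=O(n\log m)$. So (9) yields
$$\log q\ge nk\log S(m,k+1)-O\Big(\frac{n^2k\log m}g\Big)-O(gn^2\log^2m).$$
As $g\le k/g$, both error terms are $O(n^2k\log^2m/g)$. This proves (c) and completes the proof of Theorem 1. ∎
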